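\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Dom}{\operatorname{Dom}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[Turning point principle for viscous stars]
{A short proof of the turning point principle for viscous gaseous stars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cheng, Lin and Wang proved that a non-rotating gaseous star has as many unstable
radial modes with viscosity as without it. The turning point principle therefore
passes from the Euler-Poisson system to the Navier-Stokes-Poisson system. We give
a short proof of this theorem. As in Lamb's model of radiation damping, we replace
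the dissipation by a semi-infinite string. The unstable eigenvalues $\lambda$ then
correspond to the negative eigenvalues $-\lambda^2$ of a single self-adjoint
operator, whose Morse index is easily seen not to depend on the viscosity. No
continuation in a parameter, Fredholm theory or compact embedding is used. The
proof covers $C^1$ equations of state and includes the critical points of the
total mass.
\end{abstract}

\maketitle

\section{Introduction}

A viscous gaseous star with density $\rho$, velocity $\mathbf u$ and gravitational
potential $V$ is described by the Navier-Stokes-Poisson system
\begin{equation}\label{NSP}
\left\{
\begin{array}{ll}
\rho_t+\nabla\cdot(\rho\mathbf u)=0 & \text{in }\Omega(t),\\
\rho(\mathbf u_t+\mathbf u\cdot\nabla\mathbf u)+\nabla P(\rho)+\rho\nabla V
=\nabla\cdot\mathbb T & \text{in }\Omega(t),\\
\Delta V=4\pi\rho,\quad \lim_{|\mathbf x|\to\infty}V=0 & \text{in }\mathbb R^3.
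\end{array}\right.
\end{equation}
The gas occupies $\Omega(t)$, and the density and the normal stress vanish on
$\partial\Omega(t)$. The viscous stress is
\[
\mathbb T=\nu_1\Big(\nabla\mathbf u+\nabla\mathbf u^T-\frac23(\nabla\cdot\mathbf u)I\Big)
+\nu_2(\nabla\cdot\mathbf u)I,\qquad \nu_1,\nu_2>0.
\]
Dropping $\mathbb T$ gives the Euler-Poisson system. Our only assumption on the
pressure is the following.

\smallskip
\noindent(P1) $P\in C^1(0,\infty)$, $P'>0$, $P(0)=0$, and $s^{1-\gamma_1}P'(s)$
has a finite positive limit as $s\to0^+$ for some $\gamma_1\in(\frac65,2)$.
\smallskip

The two systems share their static solutions, the non-rotating stars. For each
center density $\mu$ in an interval $(0,\mu_{\max})$ there is one such star, with
density $\rho_\mu(|\mathbf x|)$, finite radius $R_\mu$ and mass $M_\mu$; see
\cite[Lemma 3.1]{LZ}. It solves $\nabla P(\rho_\mu)+\rho_\mu\nabla V_\mu=0$ with
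$\Delta V_\mu=4\pi\rho_\mu$.

Put $r=|\mathbf x|$, $\Phi''(s)=P'(s)/s$ and $\nu=\frac43\nu_1+\nu_2$. To first
order, a spherically symmetric perturbation $(\rho,u\,\mathbf x/r)$ of the star
satisfies
\begin{equation}\label{LNSP}
\left\{
\begin{array}{l}
\rho_t+r^{-2}(r^2\rho_\mu u)_r=0,\\[2pt]
u_t+(\Phi''(\rho_\mu)\rho)_r+V_r(\rho)=\nu\rho_\mu^{-1}\big(r^{-2}(r^2u)_r\big)_r,\\[2pt]
V_r(\rho)=4\pi r^{-2}\int_0^r\rho(s)s^2\,ds
\end{array}\right.
\end{equation}
on $(0,R_\mu)$, with $u=0$ at $r=0$ and
\begin{equation}\label{BC}
\nu_2\Big(u_r+\frac{2u}r\Big)+\frac{4\nu_1}3\Big(u_r-\frac ur\Big)=0
\quad\text{at }r=R_\mu .
\end{equation}
The linearized Euler-Poisson system is \eqref{LNSP} with $\nu_1=\nu_2=0$. We write
$n^u_{NSP}(\mu)$ and $n^u_{EP}(\mu)$ for the numbers of eigenvalues of the two
linearized systems in $\{\Re\lambda>0\}$, counted with algebraic multiplicity. The
function spaces are specified in Section \ref{s3}. The purpose of this paper is to
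give a simple proof of the following result.

\begin{theorem}\label{main}
Assume \textup{(P1)}. For every $\mu\in(0,\mu_{\max})$,
\[
n^u_{NSP}(\mu)=n^u_{EP}(\mu)<\infty .
\]
The unstable eigenvalues of both systems are real and semisimple.
\end{theorem}

For $\frac{dM_\mu}{d\mu}\neq0$, this equality is the main theorem of Cheng, Lin and
Wang \cite[Theorem 1.1]{CLW1}. Lin and Zeng \cite[Theorems 1.1 and 1.2]{LZ} proved
the next statement with $n^u_{EP}$ in place of $n^u_{NSP}$. As in \cite{CLW1}, the
viscous turning point principle therefore follows at once.

\begin{corollary}\label{tpp}
For small $\mu$, $n^u_{NSP}(\mu)$ equals $1$ if $\gamma_1\in(\frac65,\frac43)$ and
$0$ if $\gamma_1\in(\frac43,2)$. As $\mu$ increases, $n^u_{NSP}(\mu)$ jumps only at
extrema of $M_\mu$. Where $\frac{dM_\mu}{d\mu}$ changes sign, the jump is $+1$ if
$\frac{dM_\mu}{d\mu}\frac{dR_\mu}{d\mu}$ passes from negative to positive values,
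and $-1$ if it passes from positive to negative values.
\end{corollary}

\begin{remark}
A growing mode for viscous polytropes with exponent in $(\frac65,\frac43)$ was
constructed by Jang and Tice \cite{JT}. For a class of $C^4$ pressure laws, the
count at critical points of the mass is obtained in \cite{CLW2,CLW3}, and
semisimplicity in \cite{CLW3}. Those two papers also treat rotating stars. We do
not consider rotation here, nor the nonlinear results of \cite{CLW1}.
\end{remark}

We now explain the proof. Eliminating $\rho$ from \eqref{LNSP} leads to an equation
\begin{equation}\label{2nd}
u_{tt}+Du_t+Lu=0
\end{equation}
with $L$ and $D$ symmetric and $D\ge0$. One has to show that \eqref{2nd} has exactly
as many unstable modes as $L$ has negative directions. For matrices this is the
Kelvin-Tait-Chetaev Theorem \cite{Z}; see \cite{Sh} for operator versions.

Three methods have been used for stars. The original proof \cite{CLW1} deforms $D$
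to $0$ and follows the Riesz projections through this singular limit. The proof in
\cite{CLW2}, which allows gyroscopic terms, combines a homotopy of Fredholm pencils
with the Gohberg-Sigal argument principle. The most direct method so far uses the
monotonicity of $\lambda^2+\lambda D+L$ in $\lambda>0$; see \cite{EL} for the
general variational theory and \cite[Section 5.2.4]{CLW3} for stars. In that
approach there is a different self-adjoint problem for each $\lambda$, and one
counts the eigenvalues that cross zero as $\lambda$ varies. This calls for a
Fredholm property, continuity in $\lambda$, and control at both ends of the range
of $\lambda$.

Our proof has no parameter to vary. We attach to $u$ a string $w(s,t)$, $s>0$, and
replace \eqref{2nd} by the conservative system
\begin{equation}\label{lamb}
u_{tt}+Lu=Dw_s|_{s=0},\qquad w_{tt}=w_{ss},\qquad w|_{s=0}=u .
\end{equation}
In a finite-energy mode that grows like $e^{\lambda t}$, the string must have the
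shape $w=e^{-\lambda s}u$. It then exerts the force $-\lambda Du$, which is exactly
the friction in \eqref{2nd}. So \eqref{2nd} and \eqref{lamb} have the same growing
modes. Since \eqref{lamb} is conservative, the spectral theorem counts these modes
by the negative directions of its potential energy
\[
\langle Lu,u\rangle+\int_0^\infty\langle Dw_s,w_s\rangle\,ds .
\]
The second term is nonnegative, and it is as small as we please when the string is
nearly flat. Hence the count is that of $L$.

The representation of friction by a string is due to Lamb \cite{La}, and was
developed for general dissipative systems by Figotin and Schenker \cite{FS}. For one
degree of freedom, Pollak \cite{Po} identified the growth rate of a damped particle
on a barrier with that of the unstable normal mode of a conservative extension.
Self-adjoint linearizations of operator functions are studied in general in
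\cite{LMM}. Our contribution is to use Lamb's string to prove the index formula; we
do not know of an earlier proof along these lines.

Section \ref{s2} carries out this argument for abstract quadratic forms. In Section
\ref{s3} we apply it to the viscous and the inviscid star at the same time and
obtain Theorem \ref{main}. The Appendix is not used in that proof. It checks that
our weak formulation and the operator formulation of \cite{CLW1} have the same
unstable modes.

\medskip
\noindent\textbf{Notations.}
All spaces are complex, and forms are linear in the first variable. For a Hermitian
form $q$ we put $q[u]=q(u,u)$, and $n^-(q)$ is the supremum of the dimensions of the
subspaces on which $q$ is negative definite. The symbols $\lesssim$ and $\sim$ denote
one-sided and two-sided bounds up to positive constants.

\section{Kelvin-Tait-Chetaev Theorem via Lamb's string}\label{s2}

Let $X$ be a Hilbert space. We describe $D$ and $L$ in \eqref{2nd} by forms $d$ and
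$\ell$, and assume the following.

\smallskip
\noindent(A1) $d$ and $\ell$ are Hermitian forms on a subspace $Z\subset X$, and
$d\ge0$.

\noindent(A2) There is $m\ge1$ such that $\ell[u]+m\|u\|_X^2\ge\|u\|_X^2$ on $Z$, and
$Z$ is complete in the norm given by $\|u\|_Z^2=\ell[u]+m\|u\|_X^2+d[u]$.

\noindent(A3) $n^-(\ell)<\infty$.
\smallskip

\noindent The case $d=0$ is allowed. For $\lambda\in\mathbb C$ define
\begin{gather*}
T_\lambda(u,\phi)=\lambda^2\langle u,\phi\rangle_X+\lambda d(u,\phi)+\ell(u,\phi),\\
N_\lambda=\{u\in Z:\ T_\lambda(u,\phi)=0\text{ for all }\phi\in Z\}.
\end{gather*}
Thus $u\in N_\lambda$ means that $e^{\lambda t}u$ is a weak solution of \eqref{2nd}.

We use one standard fact, the representation theorem for forms
\cite[Chapter VI, \S2]{K}. Let $q$ be a closed Hermitian form, bounded below, with
dense domain $W$ in a Hilbert space $\mathcal H$. Then $q$ is the form of a
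self-adjoint operator $S$, and
\begin{equation}\label{rep}
SU=F\iff U\in W\text{ and }q(U,\Psi)=\langle F,\Psi\rangle_{\mathcal H}
\text{ for all }\Psi\in W .
\end{equation}
By the spectral theorem, $q$ is negative definite on the spectral subspace of $S$
for $(-\infty,0)$, and nonnegative on the vectors of $W$ orthogonal to it. So this
subspace has dimension $n^-(q)$. If $n^-(q)<\infty$, the negative spectrum of $S$
therefore consists of exactly $n^-(q)$ eigenvalues, counted with multiplicity.

Write $d(u,\phi)=\langle Ju,J\phi\rangle_G$, where $G$ is the completion of
$Z/\{u:d[u]=0\}$ with respect to $d$, and $J:Z\to G$ is the natural bounded map. The
configuration space of \eqref{lamb} is
\[
W=\{(u,w)\in Z\times H^1(0,\infty;G):\ w(0)=Ju\},
\]
a closed subspace of $Z\times H^1(0,\infty;G)$. Let $\mathcal H$ be the closure of
$W$ in $X\times L^2(0,\infty;G)$, and define on $W$
\[
q\big((u,w),(\phi,\psi)\big)=\ell(u,\phi)+\int_0^\infty\langle w',\psi'\rangle_G\,ds .
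\]
For $(u,w)\in W$ we have
$d[u]=\|w(0)\|_G^2=-2\Re\int_0^\infty\langle w,w'\rangle_G\,ds\le\|w\|_{H^1}^2$. Hence
\[
q[(u,w)]+m\|(u,w)\|_{\mathcal H}^2\sim\|u\|_Z^2+\|w\|_{H^1}^2 ,
\]
so $q$ is closed and bounded below. Let $S$ be its self-adjoint operator in
$\mathcal H$.

\begin{lemma}\label{index}
$n^-(q)=n^-(\ell)$.
\end{lemma}

\begin{proof}
Since $q[(u,w)]\ge\ell[u]$, the map $(u,w)\mapsto u$ sends a negative definite
subspace for $q$ injectively onto one for $\ell$. Conversely, let $\ell$ be negative
definite on a finite-dimensional space $E\subset Z$. Then so is
\[
q[(u,e^{-\varepsilon s}Ju)]=\ell[u]+\frac\varepsilon2\,d[u],\qquad u\in E,
\]
when $\varepsilon>0$ is small.
\end{proof}

\begin{lemma}\label{modes}
If $\Re\lambda>0$, then $u\mapsto(u,e^{-\lambda s}Ju)$ is an isomorphism of
$N_\lambda$ onto $\ker(S+\lambda^2)$.
\end{lemma}

\begin{proof}
Let $(u,w)\in\ker(S+\lambda^2)$. Taking $\Psi=(0,\psi)$ with
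$\psi\in C_c^\infty(0,\infty;G)$ in \eqref{rep} gives $w''=\lambda^2w$. As $w$ is
square integrable and $w(0)=Ju$, we get $w=e^{-\lambda s}Ju$.

For any $U=(u,e^{-\lambda s}Ju)$ with $u\in Z$, and any $\Psi=(\phi,\psi)\in W$, an
integration by parts gives
\begin{equation}\label{key}
q(U,\Psi)+\lambda^2\langle U,\Psi\rangle_{\mathcal H}
=\ell(u,\phi)+\lambda^2\langle u,\phi\rangle_X+\lambda\langle Ju,\psi(0)\rangle_G
=T_\lambda(u,\phi).
\end{equation}
Every $\phi\in Z$ is the first component of some $\Psi\in W$. So by \eqref{rep},
$U\in\ker(S+\lambda^2)$ if and only if $u\in N_\lambda$.
\end{proof}

\begin{theorem}\label{KTC}
Assume \textup{(A1)--(A3)}. Then
\[
\sum_{\Re\lambda>0}\dim N_\lambda=n^-(\ell).
\]
If $\Re\lambda>0$ and $0\ne u\in N_\lambda$, then $\lambda$ is real, and $u$ starts
no Jordan chain of length two. That is, no $v\in Z$ satisfies
\begin{equation}\label{chain}
T_\lambda(v,\phi)=2\lambda\langle u,\phi\rangle_X+d(u,\phi)\quad\text{for all }\phi\in Z .
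\end{equation}
\end{theorem}

\begin{proof}
Let $\Re\lambda>0$ and $N_\lambda\ne\{0\}$. By Lemma \ref{modes}, $-\lambda^2$ is an
eigenvalue of $S$. Hence $\lambda^2$ is real, and $\lambda>0$. By the same lemma,
the sum is the number of negative eigenvalues of $S$. This number is
$n^-(q)=n^-(\ell)$, by Lemma \ref{index} and (A3). Finally, $T_\lambda$ is Hermitian
for real $\lambda$, so \eqref{chain} with $\phi=u$ would give
\[
0=\overline{T_\lambda(u,v)}=T_\lambda(v,u)=2\lambda\|u\|_X^2+d[u]>0. \qedhere
\]
\end{proof}

\section{The unstable modes of non-rotating stars}\label{s3}

Fix $\mu$ and write $R=R_\mu$, $h=\Phi''(\rho_\mu)$ and $g=V_\mu'$. The density
$\rho_\mu$ is continuous on $[0,R]$, positive and $C^1$ on $[0,R)$, and zero at $R$.
The equilibrium equation reads $h\rho_\mu'=-g$, where
$g=4\pi r^{-2}\int_0^r\rho_\mu s^2ds$. Thus $\rho_\mu\le\mu$ and $0\le g\lesssim r$.
By (P1), there is a constant $h_0$ such that
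\begin{equation}\label{star}
h\ge h_0>0,\qquad h\rho_\mu^2=\rho_\mu P'(\rho_\mu)\lesssim1,\qquad
h|\rho_\mu'|^2=g^2/h\lesssim1 .
\end{equation}
In particular $\rho_\mu'$ is bounded, so $\rho_\mu\lesssim R-r$.

The velocity and density perturbations lie in the weighted spaces
\[
X=L^2\big((0,R),\rho_\mu r^2dr\big),\qquad Y=L^2\big((0,R),hr^2dr\big).
\]
Let $Bu=r^{-2}(r^2\rho_\mu u)'$ in the sense of distributions. We use the two
Hilbert spaces
\[
Z_{EP}=\{u\in X:\ Bu\in Y\},\qquad Z_{NSP}=\{u:\ u,\,ru'\in L^2(0,R)\},
\]
with their natural norms. The second consists of the radial $H^1$ vector fields on
the ball. Both are dense in $X$. Since $rBu=\rho_\mu(ru'+2u)+r\rho_\mu'u$, the
bounds \eqref{star} show that $Z_{NSP}$ embeds continuously in $Z_{EP}$.

In the inviscid case we take $Z=Z_{EP}$ and $d=0$. In the viscous case we take
$Z=Z_{NSP}$ and the dissipation form
\begin{equation}\label{d}
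d[u]=\int_0^R\Big(\nu_2|ru'+2u|^2+\frac{4\nu_1}3|ru'-u|^2\Big)dr
\sim\int_0^R\big(|ru'|^2+|u|^2\big)dr .
\end{equation}
The equivalence in \eqref{d} holds pointwise for the integrands.

Multiply the second equation of \eqref{LNSP} by $r^2\rho_\mu\bar\phi$ and integrate
by parts, using \eqref{BC}. In both cases this gives the weak formulation
\begin{equation}\label{weak}
\rho_t=-Bu,\qquad \langle u_t,\phi\rangle_X=k(\rho,\phi)-d(u,\phi)
\quad\text{for all }\phi\in Z,
\end{equation}
where
\[
k(\rho,\phi)=\langle\rho,B\phi\rangle_Y-\langle V_r(\rho),\phi\rangle_X .
\]
The form $k$ is bounded on $Y\times Z$, because
$|V_r(\rho)|\lesssim r^{-1/2}\|\rho\|_Y$ by the Cauchy-Schwarz inequality.
Accordingly, the linearized operator $\mathcal A$ on $Y\times X$ is
\[
\mathcal A(\rho,u)=(-Bu,f),\qquad
\langle f,\phi\rangle_X=k(\rho,\phi)-d(u,\phi)\quad\text{for all }\phi\in Z,
\]
and its domain is the set of $(\rho,u)\in Y\times Z$ for which such an $f\in X$
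exists. The numbers $n^u_{EP}(\mu)$ and $n^u_{NSP}(\mu)$ are the sums of the
dimensions of the generalized eigenspaces of $\mathcal A$ over $\Re\lambda>0$.

The assumptions of Section \ref{s2} are easiest to check in the variable
$y=r^2\rho_\mu u$, for which
\begin{equation}\label{norms}
\|u\|_X^2=\int_0^R\frac{|y|^2}{r^2\rho_\mu}\,dr,\qquad
\|Bu\|_Y^2=\int_0^R\frac{h|y'|^2}{r^2}\,dr .
\end{equation}

\begin{lemma}\label{dense}
If $u\in Z_{EP}$, then $y\in H^1_0(0,R)$. The $H^1$ functions with compact support in
$(0,R)$ are dense in $Z_{EP}$. In particular, $Z_{NSP}$ is dense in $Z_{EP}$.
\end{lemma}

\begin{proof}
By \eqref{norms} and $h\ge h_0$, we have $y'\in L^2(0,R)$, so $y$ is continuous on
$[0,R]$. The weight $1/(r^2\rho_\mu)$ is not integrable at either endpoint, and
therefore $y(0)=y(R)=0$.

For the density we may assume that $y$ is real. The function
$y_\varepsilon=\operatorname{sgn}(y)(|y|-\varepsilon)_+$ has compact support in
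$(0,R)$, with $|y_\varepsilon|\le|y|$ and
$y_\varepsilon'=y'\mathbf 1_{\{|y|>\varepsilon\}}$. Also $y'=0$ almost everywhere on
$\{y=0\}$. Dominated convergence in \eqref{norms} now shows that
$y_\varepsilon/(r^2\rho_\mu)\to u$ in $Z_{EP}$ as $\varepsilon\to0$.
\end{proof}

By this lemma, compactly supported test functions suffice in the inviscid case. So
$\mathcal A$ is then the radial linearized Euler-Poisson operator in the sense of
distributions, on the spaces used in \cite{LZ}.

Since $y(0)=0$, we have $V_r(Bu)=4\pi\rho_\mu u$. Hence
\begin{equation}\label{ell}
\ell(u,\phi):=k(Bu,\phi)=\langle Bu,B\phi\rangle_Y-4\pi\langle\rho_\mu u,\phi\rangle_X
\end{equation}
is a bounded Hermitian form on $Z_{EP}$. With $m=4\pi\mu+1$,
\[
\|Bu\|_Y^2+\|u\|_X^2\le\ell[u]+m\|u\|_X^2\le\|Bu\|_Y^2+m\|u\|_X^2 .
\]
Together with \eqref{d}, this proves (A1) and (A2) in both cases. The next lemma
gives (A3).

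\begin{lemma}\label{finite}
$n^-(\ell|_{Z_{NSP}})=n^-(\ell|_{Z_{EP}})<\infty$.
\end{lemma}

\begin{proof}
A negative definite matrix $(\ell(u_i,u_j))$ stays negative definite when the $u_i$
are slightly perturbed in $Z_{EP}$. So the equality follows from Lemma \ref{dense}.

Divide $[0,R]$ into $n$ intervals of length $\delta$, where $4\pi\delta^2\le h_0$. If
$y$ vanishes at the left endpoint of one such interval $I$, then
$|y(r)|/r\le\int_I|y'(s)|s^{-1}ds$ on $I$. The Cauchy-Schwarz inequality gives
$\int_I|y|^2r^{-2}dr\le\delta^2\int_I|y'|^2r^{-2}dr$. Consequently, if $y$ vanishes
at all the left endpoints, then
\[
\ell[u]=\int_0^R\big(h|y'|^2-4\pi|y|^2\big)\frac{dr}{r^2}\ge0 .
\]
These are $n$ linear conditions on $u$, so $n^-(\ell|_{Z_{EP}})\le n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We treat the two cases together. Let $\Re\lambda>0$, $(\sigma,v)\in Y\times Z$ and
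$(\rho,u)\in Y\times X$. By the definition of $\mathcal A$ and \eqref{ell}, the
equation $(\lambda-\mathcal A)(\sigma,v)=(\rho,u)$ is equivalent to
\begin{equation}\label{res}
\lambda\sigma=\rho-Bv,\qquad
T_\lambda(v,\phi)=\lambda\langle u,\phi\rangle_X+k(\rho,\phi)\quad\text{for all }\phi\in Z .
\end{equation}
Taking $(\rho,u)=0$, we see that
\[
\ker(\lambda-\mathcal A)=\{(-Bv/\lambda,v):\ v\in N_\lambda\}.
\]
Now let $(\rho,u)$ be a nonzero element of this kernel. Then $0\ne u\in N_\lambda$
and $k(\rho,\phi)=\lambda\langle u,\phi\rangle_X+d(u,\phi)$. The second equation in
\eqref{res} becomes \eqref{chain}, which has no solution by Theorem \ref{KTC}. Thus
the unstable eigenvalues of $\mathcal A$ are semisimple. By the same theorem they are
real, and their total multiplicity is $n^-(\ell|_Z)$. Lemma \ref{finite} now gives
\[
n^u_{NSP}(\mu)=n^-(\ell|_{Z_{NSP}})=n^-(\ell|_{Z_{EP}})=n^u_{EP}(\mu)<\infty. \qedhere
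\]
\end{proof}

\begin{remark}
The string also shows that $\mathcal A$ has no other spectrum in $\{\Re\lambda>0\}$.
If $\Re\lambda>0$ and $N_\lambda=\{0\}$, then $-\lambda^2$ is not in the spectrum of
$S$. By the spectral theorem, $q+\lambda^2$ maps $W$ isomorphically onto its
antidual, and the norm of the inverse is $O(|\lambda-\lambda_0|^{-1})$ near an
unstable eigenvalue $\lambda_0$. Apply this inverse to a functional
$(\phi,\psi)\mapsto F(\phi)$, with $F$ in the antidual of $Z$. As in Lemma
\ref{modes}, the result has the form $(v,e^{-\lambda s}Jv)$, and \eqref{key} gives
$T_\lambda(v,\cdot)=F$. By \eqref{res}, $\lambda-\mathcal A$ has a bounded inverse,
and each $\lambda_0$ is a simple pole of the resolvent. In particular, the
multiplicities above are also the ranks of the Riesz projections.
\end{remark}

\section*{Appendix: Comparison with the operator formulation}
\setcounter{equation}{0}
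\renewcommand{\theequation}{A.\arabic{equation}}

Write $\theta=u'+2u/r$. In \cite{CLW1}, the viscous modes are the eigenvectors of
\[
A_\mu=\begin{pmatrix}0&I\\-L_\mu&-D_\mu\end{pmatrix},\qquad
L_\mu u=-(hBu)'-4\pi\rho_\mu u,\qquad D_\mu u=-\frac{\nu\theta'}{\rho_\mu}.
\]
The domains of $L_\mu$ and $D_\mu$ consist of the $u\in X$ that are Lipschitz near
$0$, vanish at $0$, and are mapped into $X$ in the sense of distributions. For
$D_\mu$ one also imposes \eqref{BC}, that is, $\nu\theta(R)=4\nu_1u(R)/R$. This
formulation rests on the inclusion $\Dom(D_\mu)\subset\Dom(L_\mu)$, which is part of
assumption (A6) of \cite{CLW1}, and then $\Dom(A_\mu)=\Dom(D_\mu)^2$. We show that
whenever the inclusion holds, $A_\mu$ has the same unstable eigenvalues as
$\mathcal A$, with the same algebraic multiplicities.

Let $u\in\Dom(D_\mu)$. Then $\theta$ is bounded and $u\in Z_{NSP}$. For
$\phi\in Z_{NSP}$ we have
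\[
(ru'-u)(r\bar\phi'-\bar\phi)=(ru'+2u)(r\bar\phi'+2\bar\phi)-3(ru\bar\phi)',
\]
and $r^2\phi\to0$ as $r\to0$ by Lemma \ref{dense}. Therefore
\[
d(u,\phi)=\nu\int_0^R\theta\,(r^2\bar\phi)'\,dr-4\nu_1Ru(R)\bar\phi(R)
=\langle D_\mu u,\phi\rangle_X .
\]
Also $\ell(u,\phi)=\langle L_\mu u,\phi\rangle_X$, first for compactly supported
$\phi$ and then for all $\phi$ by Lemma \ref{dense}. Hence an unstable eigenvector of
$A_\mu$ has the form $(u,\lambda u)$ with $u\in N_\lambda$. The equation
$(\lambda-A_\mu)(v,\tilde v)=(u,\lambda u)$ would imply \eqref{chain}, so $\lambda$
is semisimple.

It remains to prove that $N_\lambda\subset\Dom(D_\mu)$ for $\lambda>0$. Put
$a=\rho_\mu P'(\rho_\mu)\in C[0,R]$. For $u\in Z_{NSP}$, the identities
$hBu=P'(\rho_\mu)\theta-gu$ and $g'=4\pi\rho_\mu-2g/r$ give
\begin{equation}\label{SL}
\rho_\mu L_\mu u=-(a\theta)'-4g\rho_\mu u/r
\end{equation}
in the sense of distributions. So every $u\in N_\lambda$ satisfies
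\begin{equation}\label{ode}
\big((\lambda\nu+a)\theta\big)'=(\lambda^2-4g/r)\rho_\mu u .
\end{equation}
The right side is in $L^2(0,R)$. Thus $\theta\in C[0,R]$, and
$u=r^{-2}\int_0^r\theta s^2ds$ belongs to $C^1[0,R]$ and vanishes at $0$. Take
$\phi=(1-(R-r)/\varepsilon)_+$ in $T_\lambda(u,\phi)=0$ and let $\varepsilon\to0$.
Since $hBu$ is bounded and $\rho_\mu(R)=0$, only the term $\lambda d(u,\phi)$
contributes to the limit, and we obtain \eqref{BC}.

Finally, choose a smooth $\theta_*>0$ that equals $1$ near $0$ and $R$ and satisfies
$4\nu_1\int_0^R\theta_*r^2dr=\nu R^3$. Then $u_*=r^{-2}\int_0^r\theta_*s^2ds$ lies in
$\Dom(D_\mu)$, and hence in $\Dom(L_\mu)$. Applying \eqref{SL} to $u_*$ shows that
$a'/\rho_\mu\in X$. Now \eqref{ode} gives
\[
(\lambda\nu+a)\,\theta'/\rho_\mu=(\lambda^2-4g/r)u-\theta a'/\rho_\mu\in X ,
\]
and so $u\in\Dom(D_\mu)$.

The last step shows that the inclusion of domains forces
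$P'(\rho_\mu)\in H^1_{\rm loc}(0,R)$, which (P1) alone does not guarantee. This is
why we worked with \eqref{weak}, which is meaningful for every pressure satisfying
(P1).

\end{document}
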